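\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{The DCI groups of cube-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a DCI group if two of its Cayley digraphs are isomorphic only when a group automorphism carries one connection set to the other.

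We determine all DCI groups of cube-free order. In particular, $\Z_n\times D_{2m}$ and $\Z_n\times \Dic_{4m}$ are DCI groups whenever $mn$ is odd and squarefree, which proves a conjecture of P\'alfy. When a factor $\Z_q^2$ is present there is an arithmetic obstruction, which we determine exactly. We also show that $\Z_2^3\times\Z_{105}$ is not a DCI group, so the conjecture that coprime direct products of DCI groups are DCI fails even for abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley Isomorphism problem, in the form given to it by Babai~\cite{Babai}, asks for the finite groups whose Cayley digraphs are classified up to isomorphism by group automorphisms. We solve it for groups of cube-free order.

For a group $R$ and $S\subseteq R$, the digraph $\Cay(R,S)$ has vertex set $R$ and arcs $(g,sg)$ with $s\in S$. We call $R$ a \emph{DCI group} if $\Cay(R,S)\cong\Cay(R,T)$ always implies $T=S^\delta$ for some $\delta\in\Aut(R)$. It is a \emph{CI$^{(2)}$ group} if the same holds for Cayley digraphs with coloured arcs. Subgroups and quotients of DCI groups are DCI groups (see~\cite{DM-quot}). For odd $m$ we write $D_{2m}$ for the dihedral group of order $2m$, and
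$\Dic_{4m}=\langle \rho,s\mid \rho^m=s^4=1,\ \rho^s=\rho^{-1}\rangle$.

The known necessary conditions are due to many authors. We use them in the following form.

\begin{thm}[P\'alfy {\cite[Theorem 2]{Palfy}}]\label{list}
Every DCI group is a direct product of groups of pairwise coprime orders, each of which is elementary abelian, or is $\Z_4$, $Q_8$ or $\Alt(4)$, or is $D_{2m}$ or $\Dic_{4m}$ with $m>1$ odd and squarefree.
\end{thm}

Here is our main theorem.

\begin{thm}\label{main}
A group $R$ of cube-free order is a DCI group if and only if either $R\cong\Alt(4)$, or $R=A\times D$, where $A$ is abelian of odd order with elementary abelian Sylow subgroups, $\gcd(|A|,|D|)=1$, and one of the following holds:
\begin{enumerate}
\item $|D|$ divides $4$;
\item $D$ is $D_{2m}$ or $\Dic_{4m}$ with $m>1$ odd and squarefree, and $\gcd(m,q^2-1)=1$ for every prime $q$ such that $q^2$ divides $|A|$;
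\item $D$ is $D_{2p}$ or $\Dic_{4p}$ and $A=\Z_q^2$, for distinct odd primes $p$ and $q$.
\end{enumerate}
The groups of types \textup{(1)--(3)} are CI\/$^{(2)}$ groups.
\end{thm}

\begin{cor}\label{cor}
If $mn$ is odd and squarefree, then $\Z_n\times D_{2m}$ and $\Z_n\times\Dic_{4m}$ are DCI groups.
\end{cor}

Morris~\cite{Morris} proved that $D_{2pqr}$ is a DCI group for distinct odd primes $p,q,r$, and Kov\'acs and Somlai~\cite{KS} extended this to all dihedral groups of squarefree order. P\'alfy~\cite[Conjecture 2]{Palfy} conjectured that $\Dic_{4m}$ is a DCI group for all odd squarefree $m$. Dobson and Morris~\cite{DM} proved this when $3\nmid m$, and also treated products of these groups, and of dihedral groups, with cyclic groups; see also~\cite{DMMS}. Corollary~\ref{cor} gives the full conjecture. Wu, Qin and Gao~\cite{WQG} treated $\Z_q^2\times D_{2p}$ for $p>2q^2$. Abelian groups of cube-free order are the subject of~\cite{KMPRS,WQYG}. Our induction has to include them, but we claim no priority for type~(1).

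Kov\'acs and Muzychuk~\cite{KM} conjectured that a direct product of DCI groups of coprime orders is a DCI group. The counterexamples $\Alt(4)\times\Z_q$ were found in~\cite{WQG}. Theorem~\ref{main} gives others, such as $\Z_5^2\times D_{42}$. Just outside the cube-free range there are abelian ones.

\begin{thm}\label{eight}
If $q_1,q_2,q_3$ are distinct odd primes, then neither $\Z_2^3\times\Z_{q_1q_2q_3}$ nor $Q_8\times\Z_{q_1q_2q_3}$ is a DCI group. Hence if the order of a DCI group is divisible by $8$, it has at most two odd prime divisors.
\end{thm}

Our positive results use Babai's criterion. The \emph{$2$-closure} $G^{(2)}$ of $G\le\Sym(\Omega)$ is the group of all permutations that preserve every orbit of $G$ on $\Omega^2$.

\begin{lem}[Babai~\cite{Babai}]\label{babai}
A regular permutation group $R$ is a CI\/$^{(2)}$ group if and only if every regular group $R'\cong R$ on the same set is conjugate to $R$ in $\langle R,R'\rangle^{(2)}$.
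\end{lem}

As is explained in~\cite{DM}, induction is difficult because elements of the $2$-closure of a quotient need not lift. We avoid this by writing down one conjugating permutation at the outset, and proving that it preserves each orbit of a point stabiliser. The subgroup or quotient used in the induction can then depend on the orbit.

Two ingredients are adapted from earlier work. Conjugating $R'$ to obtain nested invariant partitions (Section~\ref{sec-part}) is a method of~\cite{Muz,DMMS}. The sets $Y_M$ of Section~\ref{sec-agree} generalise the classes of an equivalence relation used in~\cite{Dobson,Morris}. The proof depends on the classification of finite simple groups through Theorem~\ref{cfsg}.

\section{Preliminaries: notation and good triples}

Permutations act on the right. For a set $Y$, we write $G_Y$ for its setwise stabiliser in $G$, and $G_Y^Y$ for the group induced on $Y$. The group induced on an invariant partition $\B$ is $G^{\B}$.

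\begin{defn}
A group of cube-free order is \emph{standard} if it is $A\times D$, where $A$ is abelian of odd order with elementary abelian Sylow subgroups, $\gcd(|A|,|D|)=1$, and either $D$ is $D_{2m}$ or $\Dic_{4m}$ with $m>1$ odd and squarefree, or $|D|$ divides $4$. In the latter case we put $m=1$.
\end{defn}

Subgroups and quotients of a standard group are standard, and its subgroups of odd order are abelian and normal. For odd $p$, its Sylow $p$-subgroup $L$ is central unless $p\mid m$. If $p\mid m$ then $|L|=p$, the unique subgroup of index $2$ centralises $L$, and all other elements invert $L$.

\begin{notn}
Up to the end of Section~\ref{sec-pos}:
\begin{itemize}
\item $R$ and $R'$ are isomorphic standard groups acting regularly on $\Omega$, and $G=\langle R,R'\rangle$;
\item $e\in\Omega$ is a base point and $\varphi\colon R\to R'$ is an isomorphism; we refer to $(R,R',\varphi)$, with its base point, as the \emph{triple};
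\item $f\in\Sym(\Omega)$ is the map $ex\mapsto e\varphi(x)$, for $x\in R$;
\item $G^+$ is the subgroup of $G$ generated by all elements of odd order and all $x^{-1}\varphi(x)$ with $x\in R$;
\item $u\sim v$ means that $u$ and $v$ lie in the same orbit of $G_e^+=G^+\cap G_e$.
\end{itemize}
The triple is \emph{good} if $ex\sim e\varphi(x)$ for every $x\in R$.
\end{notn}

A \emph{common set} is a set $Y$ containing $e$ that is a block of both $R$ and $R'$; equivalently, $Y=eR_Y=eR'_Y$. Since $G=G_eR$, a block of $R$ containing $e$ is a block of $G$ exactly when it is $G_e$-invariant.

If $Y$ is a common set and $Yf=Y$, then $\varphi(R_Y)=R'_Y$, and these two groups give a triple on $Y$, the \emph{restriction to $Y$}. If $M\le R$ has odd order and has the same orbits as $\varphi(M)$, then these orbits form a $G$-invariant partition. The triple induced on it is the \emph{quotient by $M$}.

\begin{lem}\label{good}
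\begin{enumerate}
\item[(a)] If $e\varphi(x)\in exG_e$ for all $x\in R$, then $f\in G^{(2)}$, $R^f=R'$, and $f$ preserves every block of $G$ containing $e$.
\item[(b)] If the restriction to $Y$ is good, then $ex\sim e\varphi(x)$ whenever $ex\in Y$.
\item[(c)] If the quotient by $M$ is good, then for each $x\in R$ some element of $G_e^+$ maps $exM$ to $e\varphi(x)M$. In particular, $ex\sim e\varphi(x)$ if $exM\subseteq exG_e^+$.
\end{enumerate}
\end{lem}

\begin{proof}
We always have $f^{-1}xf=\varphi(x)$. In (a), the pairs
\[(ex,ey),\quad (e,eyx^{-1}),\quad (e,e\varphi(yx^{-1})),\quad (e\varphi(x),e\varphi(y))\]
lie in one $G$-orbit, and blocks containing $e$ are $G_e$-invariant.

Elements of odd order lift to elements of odd order under any epimorphism. So the analogue of $G^+$ for a restriction or quotient consists of permutations induced by elements of $G^+$. This gives (b). It also gives (c), once the lift is multiplied by an element of $M\le G^+$ so that it fixes $e$.
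\end{proof}

The next lemma tells us how to choose $\varphi$ on a Sylow subgroup.

\begin{lem}\label{p2}
Let $L\cong L'$ be regular groups on a set $B\ni e$ with $|B|$ dividing $p^2$, elementary abelian if $p$ is odd. Suppose that $P=\langle L,L'\rangle$ is a $p$-group and $L\ne L'$. Then $p$ is odd, $|B|=p^2$, and $Z=L\cap L'$ is the centre of $P$ and has order $p$. The groups $L$ and $L'$ induce the same group on the set of $Z$-orbits, and $eZ$ is their only common set of size $p$.
\end{lem}

\begin{proof}
Clearly $|B|=p^2$. A Sylow $2$-subgroup of $\Sym(4)$ has just one regular subgroup of each isomorphism type, so $p$ is odd. Regular abelian groups are self-centralising, so $L\cap L'$ is the centre of $P$ and has order $p$. The group induced by $P$ on the $p$ orbits of $Z$ has order $p$.

Any other common set $Y$ of size $p$ is a transversal to the $Z$-orbits. Take $u\in L_Y$ and $u'\in L'_Y$ with $eu=eu'\ne e$. They permute the $Z$-orbits in the same way, so they agree on $Y$. Both commute with $Z$, so $u=u'\in Z$, a contradiction.
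\end{proof}

\begin{defn}
A Sylow $p$-subgroup $L$ of $R$ is \emph{matched} if $\langle L,\varphi(L)\rangle$ is a $p$-group, the set $B=eL$ equals $e\varphi(L)$, and the following holds. If $L^B=\varphi(L)^B$, then $f$ fixes $B$ pointwise. Otherwise, with $Z=L^B\cap\varphi(L)^B$, the map $f$ fixes $eZ$ pointwise and each $Z$-orbit in $B$ setwise.
\end{defn}

Suppose that Sylow $p$-subgroups of $R$ and $R'$ generate a $p$-group and have the same orbit through $e$. By Lemma~\ref{p2}, there is an isomorphism between them satisfying this definition. That lemma also shows that if $L$ is matched, then $f$ fixes pointwise every common set properly contained in $eL$.

The primes $2$ and $3$ can be dealt with directly, without finding any invariant partition.

\begin{lem}\label{base}
If $|R|$ divides $36$, and $R$ has a matched Sylow $2$-subgroup $S$ and a matched Sylow $3$-subgroup $L$, then the triple is good.
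\end{lem}

\begin{proof}
Every element of $R$ is $ba$ with $b\in L$ and $a\in S$. Define $b'\in\varphi(L)$ by $eb'=eb$. As $f$ fixes $eS$ pointwise, $a^{-1}\varphi(a)\in G_e^+$. Applying this element gives
\begin{equation}\label{swap}
eba\sim eb'\varphi(a).
\end{equation}
This finishes the proof whenever $b'=\varphi(b)$. So we may assume that $|L|=9$, whence $R$ is abelian, and that $L$ and $\varphi(L)$ differ on $eL$. Let $Z\le L$ induce their intersection there. We have $b'\in\varphi(bZ)$ for all $b$, and $b'=\varphi(b)$ for $b\in Z$.

Let $b\notin Z$. Using \eqref{swap} and then the element $b(b')^{-1}\in G_e^+$, we get
\[e(b^{-1})'\varphi(a)\sim eb^{-1}a\sim e(b')^{-1}\varphi(a).\]
The elements $(b^{-1})'$ and $(b')^{-1}$ lie in the same coset of $\varphi(Z)$. They are distinct, since otherwise $e\langle b\rangle=e\langle b'\rangle$, contrary to Lemma~\ref{p2}. As this holds for all $b\notin Z$, each point of a set $e\varphi(bZ)\varphi(a)$ with $b\notin Z$ is equivalent to another point of that set. The set has only three points, so they are all equivalent. Now \eqref{swap} gives $eba\sim e\varphi(ba)$.
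\end{proof}

Our normal form is defined by recursion on $|R|$.

\begin{defn}\label{aligned}
If $|R|$ divides $36$, the triple is \emph{aligned} if it satisfies the hypotheses of Lemma~\ref{base} and, in the case $R\cong\Dic_{12}$, $f$ fixes pointwise every block of $G$ of size $4$ that contains $e$.

Otherwise let $p\ge5$ be the largest prime dividing $|R|$. Let $L$ be the Sylow $p$-subgroup of $R$, and put $L'=\varphi(L)$ and $B=eL$. The triple is \emph{aligned} if:
\begin{enumerate}
\item[(A1)] $L$ is matched, and $L$ and $L'$ have the same orbits, which form a partition $\B$;
\item[(A2)] $p\nmid|G^{\B}|$, and the quotient by $L$ is aligned;
\item[(A3)] if $|L|=p^2$, then $G_B^B$ is imprimitive or is contained in a copy of $\AGL_2(p)$ acting naturally on $B$;
\item[(A4)] if $p\mid m$, then $L$ has a complement $H$ in $R$ with $eH=e\varphi(H)$.
\end{enumerate}
\end{defn}

\section{$G$-invariant partitions}\label{sec-part}

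Call the pair $(R,R')$ \emph{reduced} if $\langle R,(R')^g\rangle=G$ for every $g\in G$. In this section we show that a reduced pair can be aligned. We need the following information about primitive groups.

\begin{thm}\label{cfsg}
Let $J$ be a primitive group of degree $n$ that is not affine, with a regular subgroup $U$.
\begin{enumerate}
\item[(a)] \textup{(Li~\cite[Theorem 1.1]{Li})} If $U$ is abelian, then $n=k^d$, the socle of $J$ is $T^d$ in product action, and $U=U_1\times\dots\times U_d$ with $U_i$ regular on the $i$th coordinate. The pair $(T,k)$ is one of
\[(\Alt(k),k),\ \bigl(\PSL_a(q),\tfrac{q^a-1}{q-1}\bigr),\ (\PSL_2(11),11),\ (M_{11},11),\ (M_{12},12),\ (M_{23},23).\]
In the second case the $U_i$ are cyclic.
\item[(b)] \textup{(Liebeck, Praeger, Saxl~\cite{LPS})} If $J$ is almost simple with socle $T$, and $U$ is standard and nonabelian, then $(T,n)$ is $(\Alt(n),n)$, $(\PSL_a(q),\frac{q^a-1}{q-1})$, $(M_{12},12)$ or $(M_{22},22)$.
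\end{enumerate}
Here $\PSL_a(q)$ acts on projective points or hyperplanes.
\end{thm}

Part (b) is the case of \cite[Theorem 1.1 and Tables 16.1--16.3]{LPS} in which the regular subgroup is standard. Only entries with a soluble regular subgroup of even, cube-free, non-square order are relevant. Standard groups are metacyclic, so see also~\cite{LPX}.

\begin{lem}\label{prim}
Let $J$ be a primitive group of degree $n$ that is not affine and has a transitive standard subgroup. Then $J$ has a unique minimal normal subgroup $T^d$, with $T$ nonabelian simple and $d\le2$. Moreover, there is an odd prime $r\mid n$ such that the Sylow $r$-subgroups of any two transitive standard subgroups of $J$ are conjugate under $T^d$.
\end{lem}

\begin{proof}
Let $U$ be a transitive standard subgroup. A point stabiliser in $U$ is core-free, so it is trivial or is a Sylow $2$-subgroup of order $2$. In the second case we replace $U$ by its subgroup of index $2$. So we need only consider regular $U$, and $n$ is cube-free.

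Suppose $U$ is nonabelian and $J$ is not almost simple. Since $n$ is not a proper power, the O'Nan--Scott theorem shows that $J$ has socle $T\times T$ in diagonal action, with $n=|T|$. A nonabelian simple group of cube-free order is $\PSL_2(p)$ for a prime $p\ge5$. The Hall $2'$-subgroup of $U$ therefore lies in $T\times T$ and has order $p(p^2-1)/8$. Each of its two projections is abelian of odd order, so has order $p$ or at most $(p+1)/2$. Hence $p(p^2-1)/8\le p(p+1)/2$. Thus $p=5$, and the Hall subgroup is $\Z_5\times\Z_3$, with one factor in each copy of $\Alt(5)$. As $U$ acts on $\Z_5$ by $\pm1$, it lies in $T\times T$. Then $U=D_{10}\times D_6$, which is not standard.

So Theorem~\ref{cfsg} applies, and $d\le2$. Suppose first that $d=1$.

If $T=\Alt(n)$, let $r$ be any odd prime dividing $n$. Isomorphic semiregular groups are conjugate in $\Sym(n)$. The normaliser of a nontrivial semiregular elementary abelian $r$-group contains an odd permutation: interchange two orbits, or, if there is only one orbit, multiply one coordinate by a primitive root. So the conjugacy holds in $T$.

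If $T=M_{12}$, take $r=3$; the fixed-point-free elements of order $3$ form a single class.

In the other cases it suffices, by Sylow's theorem, to find an odd prime $r\mid n$ that does not divide the order of a point stabiliser in $J$. For $n=11,22,23$ we take $r=11,11,23$. For $\PSL_a(q)$, with $q=q_0^c$ and $q_0$ prime, we take a primitive prime divisor of $q_0^{ac}-1$. By Zsigmondy's theorem this exists unless $n$ is a power of $2$, which is impossible here, or $n\in\{9,21,63\}$. For $n=21$ take $r=7$. Standard groups of order $9$ or $63$ are abelian and not cyclic, so Theorem~\ref{cfsg}(a) excludes these degrees.

If $d=2$ then $n$ is a square, so every regular standard subgroup is abelian and has the form $U_1\times U_2$. Apply the case $d=1$ in each coordinate.
\end{proof}

If $C_0\subset C$ are blocks of $G$ with no block strictly between them, we call the primitive group induced by $G_C$ on the images of $C_0$ in $C$ a \emph{primitive section} of $G$.

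\begin{lem}\label{affine}
If $(R,R')$ is reduced, then every primitive section of $G$ is affine.
\end{lem}

\begin{proof}
Pass to the action on the images of $C_0$. The images of $R$ and $R'$ are transitive and standard, and still form a reduced pair. So we may assume that the section is $J=G_C^C$, where $C$ belongs to a minimal invariant partition $\mathcal C$ with kernel $K$.

Suppose $J$ is not affine, and take $T^d$ and $r$ from Lemma~\ref{prim}. Let $X$ and $X'$ be the Sylow $r$-subgroups of $R_C$ and $R'_C$. They are normal in $R$ and $R'$ respectively, so they lie in $K$. Let $N\le K$ be a minimal normal subgroup of $G$. Then $N^C=T^d$. So $N=T_1\times\dots\times T_k$ with $T_j\cong T$, and exactly $d$ of the factors act nontrivially on each block of $\mathcal C$. As $d\le2$ and $r$ is odd, $X$ and $X'$ normalise every $T_j$.

Apply Lemma~\ref{prim} on a block on which $T_j$ acts nontrivially. It shows that the groups of automorphisms of $T_j$ induced by $X$ and by $X'$ are conjugate under $T_j$. After conjugating $R'$ by an element of $N$, we may therefore assume that $X$ and $X'$ induce the same group $X_j$ on $T_j$, for every $j$.

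Let $Q$ consist of the elements of $K$ that normalise each $T_j$ and induce on it an element of $X_j$. Both $R$ and $R'$ normalise $Q$, and they still generate $G$. Hence $Q^C$ is a nontrivial normal subgroup of $J$. It acts faithfully on $T^d$, so it is an $r$-group. This is a contradiction.
\end{proof}

\begin{prop}\label{align}
If $(R,R')$ is reduced, then after replacing $R'$ by a conjugate in $G$ we can choose $e$ and $\varphi$ so that the triple is aligned.
\end{prop}

\begin{proof}
Let $P$ be a $p$-subgroup of $G$ and let $\{v\}=C_0\subset\dots\subset C_k=\Omega$ be a maximal chain of blocks. Then
\begin{equation}\label{orbit}
|vP|=\prod_{i=1}^k|P_{C_i}:P_{C_{i-1}}|,
\end{equation}
and the $i$th factor is an orbit length of a $p$-subgroup of the $i$th primitive section. By Lemma~\ref{affine}, each section lies in $\AGL_1(q)$ or $\AGL_2(q)$ for a prime $q$. Its order has no prime divisor exceeding $\max(q,3)$.

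\textbf{Case 1: $|R|$ divides $36$.} Let $S$ and $L$ be Sylow $2$- and $3$-subgroups of $R$, contained in Sylow subgroups $Q$ and $P$ of $G$. As $G$ is a $\{2,3\}$-group, $G=QP$. So any two cosets $aQ$ and $bP$ meet, and one conjugation of $R'$ puts Sylow subgroups $S'$ and $L'$ of $R'$ inside $Q$ and $P$. Choose a $Q$-orbit $\Delta$ of size $|S|$ and a $P$-orbit of size $|L|$. They meet, again because $G=QP$. Let $e$ lie in both. Any isomorphisms $S\to S'$ and $L\to L'$ combine to give an isomorphism $R\to R'$, so we can choose $\varphi$ with $S$ and $L$ matched.

It remains to consider $R\cong\Dic_{12}$. If $G$ has just one invariant partition into sets of size $4$, then $Q$ fixes one of its three blocks, and we take that block as $\Delta$. If it has more than one, then intersecting blocks gives a chain with sections of degrees $2,2,3$. By \eqref{orbit}, the $P$-orbits then have size $3$, so they are the orbits of both $L$ and $L'$. As $f$ fixes $eS$ pointwise, it fixes each of these orbits setwise. A block of size $4$ containing $e$ is a transversal to them, and is preserved by $f$ by Lemmas~\ref{base} and~\ref{good}(a). So $f$ fixes it pointwise.

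\textbf{Case 2: the largest prime $p$ dividing $|R|$ is at least $5$.} Conjugate $R'$ so that the Sylow $p$-subgroups $L$ and $L'$ of $R$ and $R'$ lie in a Sylow $p$-subgroup $P$ of $G$. By \eqref{orbit}, the $P$-orbits have size $|L|$. They are therefore the orbits of both $L$ and $L'$, and form a $G$-invariant partition $\B$. Let $K$ be its kernel. The primitive sections of $G^{\B}$ have order prime to $p$, so $p\nmid|G^{\B}|$. Lemma~\ref{affine} gives (A3).

By induction, after conjugating $R'$ there are a base block $B\in\B$ and an isomorphism $\bar\varphi$ that align the triple on $\B$. Conjugation by $K$ does not disturb this, so we may again assume $L'\le P$. Let $H$ and $H'$ be complements to $L$ and $L'$ in $R$ and $R'$. If $p\nmid m$, choose any $e\in B$.

If $p\mid m$, then $P$ consists of the elements of $K$ that act on each block as some element of $L$, and the same is true with $L'$ in place of $L$. So $P$ is normal in $G$. By the Schur--Zassenhaus theorem, after conjugating $R'$ by an element of $P$, both $H$ and $H'$ lie in one complement $G_1$ to $P$. The stabiliser of $B$ in $G_1$ induces a $p'$-subgroup of $\AGL_1(p)$, so it fixes a point $e\in B$. Then $eH=eG_1=eH'$.

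In either case, let $\varphi\colon H\to H'$ be the lift of $\bar\varphi$, and define $\varphi\colon L\to L'$ so that $L$ is matched. These combine to give an isomorphism $R\to R'$, since $H$ acts on $L$ either trivially, or by inversion with kernel its unique subgroup of index $2$.
\end{proof}

\section{More preliminaries}

We next show that alignment passes to the quotients and restrictions that we need.

\begin{notn}\label{notn}
Whenever the triple is aligned and $|R|$ does not divide $36$, the symbols $p$, $L$, $L'$, $B$ and $\B$ are as in Definition~\ref{aligned}. In addition, $K$ is the kernel of $G$ on $\B$, and $H$ is a complement to $L$ in $R$, chosen as in (A4) if $p\mid m$.
\end{notn}

\begin{lem}\label{quot}
Use Notation~\ref{notn}. If $1\ne M\le L$ and $eM$ is a block of $G$, then the quotient by $M$ is defined and aligned.
\end{lem}

\begin{proof}
By (A2) we may assume $|M|=p$ and $|L|=p^2$. The common set $eM$ equals $e\varphi(M)$, so its images under $G$ are the orbits of both $M$ and $\varphi(M)$. By Lemma~\ref{p2}, $f$ fixes each $M$-orbit in $B$ setwise, so $L/M$ is matched. Condition (A2) is unchanged, and (A3) and (A4) are vacuous.
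\end{proof}

\begin{lem}\label{restr}
Let the triple be aligned and let $Y$ be a common set. Suppose that either
\begin{enumerate}
\item[(i)] $Y$ is a block of $G$; or
\item[(ii)] $3\nmid m$, and $Y$ is invariant under every $r$-element of $G_e$, for each prime $r\mid m$.
\end{enumerate}
Then $Yf=Y$, and the restriction to $Y$ is aligned.
\end{lem}

\begin{proof}
We use induction on $|R|$, and may assume $Y\neq\Omega$. Suppose that $|R|$ divides $36$, and let $S$ and $L$ be the matched Sylow subgroups. If $m=3$ and $|Y|=|S|$, then (i) holds and $f$ fixes $Y$ pointwise. This is part of the definition for $\Dic_{12}$, and follows from Lemma~\ref{base} for $D_6$. Otherwise $R_Y=(R_Y\cap L)(R_Y\cap S)$, and likewise for $R'_Y$. The common sets $Y\cap eL$ and $Y\cap eS$ are preserved by $f$. So $\varphi(R_Y)=R'_Y$, and $R_Y\cap L$ and $R_Y\cap S$ are matched.

Now use Notation~\ref{notn}. The group $G_e$ maps onto the stabiliser of $B$ in $G^{\B}$, and $r$-elements lift to $r$-elements. So the image $\bar Y$ of $Y$ in $\B$ satisfies (i) or (ii). By induction, $\varphi(R_Y)L'=R'_YL'$, and the restriction to $\bar Y$ is aligned. Since $L$ is matched, we also have $\varphi(R_Y\cap L)=R'_Y\cap L'$.

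We claim that $\varphi(R_Y)=R'_Y$. This is now clear if $L\le R_Y$. It also follows if $R_Y$ centralises $L$, since then $R_Y$ is the product of $R_Y\cap L$ and the unique Hall $p'$-subgroup of $R_YL$, and likewise for $R'_Y$.

In the remaining case $p\mid m$, $|L|=p$, and $Y$ meets each block of $\B$ at most once. For $\ell\in L$, the $p$-element $\varphi(\ell)\ell^{-1}$ of $K\cap G_e$ preserves $Y$. So it fixes $Y$ pointwise, and hence fixes $YL$ pointwise. Thus $\ell$ and $\varphi(\ell)$ agree on $YL$. Put $U=H\cap R_YL$. There are $a,b\in L$ with $R_Y=U^a$ and $R'_Y=\varphi(U^b)$. For $u\in U$ we have $u^a=u$ if $u$ centralises $L$, and $u^a=ua^2$ otherwise. So the set of $\ell\in L$ for which $Y$ meets $eH\ell$ is $\{1,a^2\}$. By (A4), the same calculation in $R'$ shows that this set is $\{1,b^2\}$. Hence $a=b$, proving the claim.

If $p\nmid|Y|$, then the restrictions to $Y$ and $\bar Y$ are isomorphic. Otherwise $R_Y\cap L$ is matched, and the nonempty intersections of $Y$ with the blocks of $\B$ are the orbits on $Y$ of both $R_Y\cap L$ and $R'_Y\cap L'$. The corresponding quotient is the restriction to $\bar Y$. This gives (A1) and (A2). Condition (A3) passes to subgroups, and (A4) holds with the complement $H\cap R_Y$.
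\end{proof}

\section{$L$ and $L'$ agree on every block}\label{sec-agree}

In this section we use Notation~\ref{notn} and assume that $L^C=(L')^C$ for every $C\in\B$. This is automatic when $|L|=p$.

Let $N$ consist of the elements of $K$ that act on each block as some element of $L$, which may depend on the block. Then $N$ is an abelian $p$-group containing $L$ and $L'$. It is normalised by $R$ and $R'$, and hence by $G$. In particular, $G_e$ acts linearly on $L$ by conjugation on $N^B=L^B$. For $u,v\in\Omega$ and $M\le L$, define $\Lambda(u,v)\le L$ and $Y_M\subseteq\Omega$ by
\[uN_v=u\Lambda(u,v),\qquad Y_M=\{v\in\Omega:\Lambda(e,v)\le M\}.\]

\begin{lem}\label{YM}
Each $Y_M$ is a common set containing $B$, and $vN_e=v\Lambda(e,v)$ for every $v$. For $g\in G_e$ we have $\Lambda(e,vg)=\Lambda(e,v)^g$ and $Y_Mg=Y_{M^g}$.
\end{lem}

\begin{proof}
For $n\in N$, define $n_u\in L$ by $un=un_u$. Since $L\le N$, we have
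\[\Lambda(u,v)=\{n_un_v^{-1}:n\in N\}.\]
Hence $\Lambda$ is symmetric, is trivial on pairs in the same block, and satisfies $\Lambda(u,w)\le\Lambda(u,v)\Lambda(v,w)$. Every subgroup of $L$ is normal in $R$, so $\Lambda(ux,vx)=\Lambda(u,v)$ for $x\in R$. Thus $\Lambda(u,v)\le M$ is an $R$-invariant equivalence relation, and $Y_M$ is a block of $R$.

Now $Y_M=\{v:eN_v\subseteq eM\}$, and $eM=eM'$ for some $M'\le L'$. By symmetry, $Y_M$ is also a block of $R'$. The last statement holds because $N$ is normal in $G$.
\end{proof}

We write $Y_1$ for the set associated with the trivial subgroup.

\begin{lem}\label{split}
If $Y_1=\Omega$ and the quotient by $L$ is good, then the triple is good.
\end{lem}

\begin{proof}
Here $N_e=1$, so $N=L=L'$, and $\varphi$ is the identity on $L$. Therefore $x$ and $\varphi(x)$ act on $L$ in the same way, namely by $\pm1$. It follows that $G^+$ centralises $L$. Also $C_K(L)=N=L$ has index at most $2$ in $K$, so $L$ is a Sylow $p$-subgroup of $G$.

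We claim that $eH=e\varphi(H)$ and that this transversal to $\B$ is $G_e$-invariant. If $p\nmid m$, then $G=L\times G_1$, where $G_1$ contains the $p'$-groups $H$, $\varphi(H)$ and $G_e$. So $eH=eG_1=e\varphi(H)$. If $p\mid m$, then $G_1=\langle H,\varphi(H)\rangle$ preserves $eH=e\varphi(H)$ by (A4). Since $G=G_1L$ and $eH\cap B=\{e\}$, we get $G_e\le G_1$.

Let $x=h\ell$ with $h\in H$ and $\ell\in L$. By Lemma~\ref{good}(c), some $g\in G_e^+$ maps $ehL$ to $e\varphi(h)L$. By the claim, $ehg=e\varphi(h)$. Hence $exg=ehg\ell=e\varphi(x)$.
\end{proof}

\section{$L$ and $L'$ differ on some block}

\begin{lem}\label{differ}
Use Notation~\ref{notn}, and suppose that $L^C\ne(L')^C$ for some $C\in\B$. Then $G$ has a block $Y\ne\Omega$ containing $e$, and a block $eM$ with $1\ne M\le L$, such that $vM\subseteq vG_e^+$ for every $v\notin Y$.
\end{lem}

\begin{proof}
We have $|L|=p^2$ and $R=L\times H$. Let $E\le K\cap G^+$ be the normal closure of $\langle L,L'\rangle$ in $G$. It induces a nonabelian group on one block of $\B$, and hence on all of them. In each of two cases we define $Y$ and $M$, and show that if $Y=\Omega$ then $E$ is faithful on $B$.

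\textbf{Case 1: $G_B^B$ is imprimitive.} Choose $M\le L$ of order $p$ such that $eM$ is a block of $G$. Then $M$ and $\varphi(M)$ have the same orbits. By Lemma~\ref{p2}, they induce the same group on each $C\in\B$, and $L$ and $L'$ induce the same group on the set of $M$-orbits in $C$. Consider the permutations that fix each $C$, commute with $M$, and permute the $M$-orbits in each $C$ as some element of $L$ does. They form a $p$-group that contains $L$ and $L'$ and is normalised by $R$ and $R'$. So it contains $E$.

Let $N$ be the kernel of $E$ on the set of $M$-orbits. Then $N$ is normal in $G$ and $E/N$ is abelian. Let $Y=\{v:N_v=N_e\}$, the set of fixed points of $N_e$. This is a block of $G$, and $vN_e=vM$ for $v\notin Y$.

Suppose $Y=\Omega$, so that $N=M$. Let $g\in E$ act trivially on $B$. Its commutators with elements of $E$ lie in $M$ and are trivial on $B$, so $g$ is central in $E$. For each $C\in\B$, the centre of the nonabelian transitive group $E^C$ is $M^C$. Hence $g\in N=M$, and $g=1$.

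\textbf{Case 2: $G_B^B$ is primitive.} By (A3) it lies in $\AGL_2(p)$. Since $p^2\nmid|\GL_2(p)|$, it meets the translation group nontrivially, and so contains it. So does its normal subgroup $E^B$. The linear part of $E^B$ is nontrivial, is generated by transvections, and is normal in an irreducible group. It therefore contains transvections with two different axes, and equals $\SL_2(p)$. Thus $E^B=\ASL_2(p)$ is primitive.

Let $F$ be the kernel of $E$ on $B$. On each block of $\B$ it is trivial or transitive. Let $M=L$, and let $Y$ be the union of the blocks on which $F$ is trivial, that is, on which the kernel of $E$ is $F$. This is a block of $G$, and $vF=vM$ for $v\notin Y$. If $Y=\Omega$ then $F=1$.

\smallskip
Suppose now, in either case, that $Y=\Omega$. Then $E\cong E^B$, so $C_E(L)=L$. The largest normal $p$-subgroup $T$ of $E$ satisfies $C_E(T)\le T$. The group $L\times H$ acts on $T$, and $H$ centralises $C_T(L)$. By Thompson's $A\times B$ lemma~\cite[Theorem 5.3.4]{Gor}, $H$ centralises $T$. Then $[E,H]\le C_E(T)\le T$, and so the $p'$-group $H$ centralises $E$. The same holds for $\varphi(H)$.

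Thus $E=\langle L,L'\rangle$ is a $p$-group, and we are in Case~1. As $E_e$ commutes with $H$, it fixes a point in every block of $\B$. So $E_e=N_e=1$. Then $E^B$ has order $p^2$ and is abelian, a contradiction.
\end{proof}

\section{Groups of types (1), (2) and (3)}\label{sec-pos}

A group of type (3) with $p\nmid q^2-1$ is also of type (2). We call the other groups of type (3) \emph{exceptional}. For these $q>p$, so the group $L$ of Notation~\ref{notn} is $\Z_q^2$.

\begin{prop}\label{induct}
Let the triple be aligned. If $R$ has type \textup{(1)} or \textup{(2)}, then the triple is good. If $R$ is exceptional, then the triple is good unless $L$ and $L'$ agree on every block and some $Y_M$ is not a block of $G$.
\end{prop}

\begin{proof}
All proper subgroups and proper quotients of $R$ have type (1) or (2), so we can use induction on $|R|$. By Lemma~\ref{base} we may use Notation~\ref{notn}. Let $x\in R$. By Lemmas~\ref{good}, \ref{quot} and~\ref{restr}, we have $ex\sim e\varphi(x)$ in either of the following situations:
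\begin{enumerate}
\item[(I)] $ex$ lies in a common set $Y\ne\Omega$ to which Lemma~\ref{restr} applies;
\item[(II)] $exM\subseteq exG_e^+$ for some $1\ne M\le L$ such that $eM$ is a block of $G$.
\end{enumerate}
If $L$ and $L'$ differ on some block, then Lemma~\ref{differ} gives (I) or (II). Otherwise put $M=\Lambda(e,ex)$, so that $ex\in Y_M$.

Suppose $Y_M\ne\Omega$. If $Y_M$ is a block of $G$ then (I) holds. If it is not, then we may assume that $R$ has type (1) or (2). By Lemma~\ref{YM}, $M$ is not $G_e$-invariant, so $|L|=p^2$. Hence $m$ is coprime to $|\GL_2(p)|=p(p-1)(p^2-1)$, and in particular $3\nmid m$. For each prime $r\mid m$, the $r$-elements of $G_e$ act trivially on $L$, so they preserve $Y_M$. Again (I) holds.

Suppose $Y_M=\Omega$. Then $M^g=\Lambda(e,exg)\le M$ for every $g\in G_e$, so $eM$ is a block of $G$. If $M\ne1$ then (II) holds, because $exN_e=exM$. If $M=1$ then Lemma~\ref{split} applies.
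\end{proof}

In the one situation left over, we change $\varphi$.

\begin{prop}\label{except}
If the triple is aligned and $R$ is exceptional, then $R$ and $R'$ are conjugate in $G^{(2)}$.
\end{prop}

\begin{proof}
In this proof $p$ and $q$ are as in type (3). Write $R=L\times D$ and $D=\langle\rho,s\rangle$, where $|\rho|=p$ and $|s|\in\{2,4\}$, and put $z=s^2$. We call the subgroups of order $q$ in $L$ \emph{lines}.

By Proposition~\ref{induct} and Lemma~\ref{good}(a), we may assume that $L$ and $L'$ agree on every block and that $G_e$ moves some $Y_M$ to a different set $Y_{M'}$. Then $M$ and $M'$ are distinct lines. Two distinct subgroups of $D$ of the same order are Sylow $2$-subgroups. So $Y_M$ and $Y_{M'}$ are among the sets
\[\Delta_j=e\langle s\rho^j\rangle L\qquad(j\in\Z_p),\]
and the block $Y_1=Y_M\cap Y_{M'}$ is $e\langle z\rangle L$. It follows that $z$ and $\varphi(z)$ act in the same way on $\B$.

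Write $(i,j)$ for the block $es^i\rho^jL$. Since the quotient by $L$ is aligned, $f$ fixes every $(0,j)$, and we can choose $s$ so that $f$ fixes every $(i,0)$. On $\B$, the elements $\rho$ and $\varphi(\rho)$ generate a $p$-group that commutes with $z$. As $\langle z\rangle$ has only $2p$ orbits on $\B$, the orbits of this $p$-group have size $p$. Hence there is $c\in\Z_p^*$ such that $(i,j)f=(i,j)$ for even $i$, and $(i,j)f=(i,cj)$ for odd $i$. We have $c\ne1$, since $G_e$ acts nontrivially on $\B$.

Choose $t,u\in G_e$ acting on $\B$ as $\varphi(\rho)\rho^{-1}$ and $\varphi(s)s^{-1}$ respectively. Using $\varphi(x)=f^{-1}xf$ and $(i,j)s=(i+1,-j)$, we find
\[
\begin{array}{lll}
(i,j)t=(i,j), & (i,j)u=(i,cj) & \text{for even }i,\\
(i,j)t=(i,j+c-1),\quad & (i,j)u=(i,c^{-1}j)\quad & \text{for odd }i.
\end{array}
\]
So $t$ permutes the $\Delta_j$ cyclically. Each $\Delta_j$ is therefore $Y_{M_j}$ for a line $M_j$, which is unique because $\Delta_j\ne Y_1$.

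An element of $\PGL_2(q)$ is determined by its action on three lines. So in $\PGL_2(q)$, the image of $t$ has order $p$, and $u$ conjugates it to its $c^{-1}$th power. The ratio of its eigenvalues has order $p$ and is a conjugacy invariant up to inversion. Hence $c=-1$, and $\langle t,u\rangle$ induces a dihedral group of order $2p$. This group fixes no line, since the $q'$-subgroups of a line stabiliser $\AGL_1(q)$ are cyclic.

Let $\psi\colon R\to R'$ be the isomorphism that agrees with $\varphi$ on $L$ and on $s$, and has $\psi(\rho)=\varphi(\rho)^{-1}$. The map $ex\mapsto e\psi(x)$ sends $(i,j)$ to $(i,-j)$ for even $i$, and fixes $(i,j)$ for odd $i$. By Lemma~\ref{good}(a), it suffices to show that $e\psi(x)\in exG_e$ for each $x\in R$.

This map fixes every block of $\B$ in $\Delta_j$. So the restriction of $(R,R',\psi)$ to $\Delta_j$ is defined and satisfies (A2). It inherits (A1) and (A3), so it is aligned. It has type (1), so it is good. This deals with all $ex$ lying in some $\Delta_j$.

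The remaining points are those in the blocks $(i,j)$ with $i$ even and $j\ne0$. Every $Y_M$ is a block of $R$ containing $e\langle z\rangle L$, so it contains all of these points or none of them. Thus $\Lambda(e,ex)$ is the same subgroup for all of them. It is nontrivial and invariant under $t$ and $u$, so it is $L$. Hence $exL\subseteq exG_e$. Finally, $u$ maps $exL$ to $e\psi(x)L$.
\end{proof}

\section{Groups that are not DCI}

Most of our examples come from comparing a Cayley digraph with its reverse.

\begin{lem}\label{reverse}
Let $X=V\rtimes H$, where $V$ is abelian and $\gcd(|V|,|H|)=1$, and let $\Sigma$ be a union of conjugacy classes of $X$. If $H\times V$ is a DCI group, then there are an anti-automorphism $\alpha$ of $H$ and an automorphism $\beta$ of $V$ such that the map $\theta\colon hv\mapsto h^\alpha v^\beta$ preserves $\Sigma$.
\end{lem}

\begin{proof}
Let $R=H\times V$ and $S=\{(h,v):hv\in\Sigma\}$. In $X$, the element $(h_2v_2)(h_1v_1)^{-1}$ is conjugate to $h_1^{-1}h_2v_1^{-1}v_2$. So $hv\mapsto(h,v)^{-1}$ is an isomorphism from $\Cay(X,\Sigma)$ to $\Cay(R,S^{-1})$. Inversion in $X$ maps $\Cay(X,\Sigma)$ to its reverse. Therefore $\Cay(R,S)\cong\Cay(R,S^{-1})$, and some automorphism of $R$ maps $S$ to $S^{-1}$. It preserves both factors. Compose it with inversion in $R$.
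\end{proof}

We are free to compose $\theta$ with conjugation by any element of $H$.

\begin{prop}\label{obstr}
Let $p,q,r$ be distinct odd primes with $p\mid q^2-1$. Then neither $\Z_q^2\times D_{2pr}$ nor $\Z_q^2\times\Z_r\times D_{2p}$ is a DCI group.
\end{prop}

\begin{proof}
As $q\equiv\pm1\pmod p$, the group $D_{2p}=\langle\rho,\tau\rangle$ acts faithfully and irreducibly on $W=\Z_q^2$. Its involutions act as reflections. Let $X=(W\times\langle c\rangle)\rtimes D_{2p}$, where $c$ has order $r$, commutes with $\rho$ and is inverted by $\tau$. Let $w\in W$ be a nontrivial element fixed by $\tau$. Since $p<q+1$, there is $v\in W$ fixed by none of the $p$ reflections. Let $\Sigma$ be the union of the conjugacy classes of $\tau w$, $\rho c$ and $cv$.

Suppose one of the two groups is a DCI group. Apply Lemma~\ref{reverse} with $(V,H)$ equal to $(W,\langle\rho c,\tau\rangle)$ or $(W\times\langle c\rangle,\langle\rho,\tau\rangle)$ respectively. In both cases there are integers $a,b$ and $\gamma\in\GL(W)$ such that $\theta$ maps $\rho^ic^jy$ to $\rho^{ai}c^{bj}y^\gamma$ for all $y\in W$. The class of $\rho c$ is $\rho cW\cup\rho^{-1}c^{-1}W$, so $(\rho c)^\theta=(\rho c)^{\pm1}$. After composing with a conjugation, we may assume that $\theta$ inverts $\rho$ and $c$ and fixes $\tau$. Being an anti-automorphism on $H$, it then fixes every involution $\sigma\in\langle\rho,\tau\rangle$.

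For each such $\sigma$, the set $\{y\in W:\sigma y\in\Sigma\}$ is a nontrivial coset of the line $[W,\sigma]$. So $\gamma$ preserves this coset, and hence preserves a linear functional with kernel $[W,\sigma]$. These kernels are not all equal, so $\gamma=1$. Thus $(cv)^\theta=c^{-1}v$ lies in $\Sigma$, and it must be conjugate to $cv$. But an element that inverts $c$ acts on $W$ as one of the reflections, and so moves $v$. This is a contradiction.
\end{proof}

The next fact is due to Wu, Qin and Gao~\cite{WQG}. We include a short proof.

\begin{lem}\label{A4}
For a prime $q\ge5$, the group $\Alt(4)\times\Z_q$ is not a DCI group.
\end{lem}

\begin{proof}
Write $\Alt(4)=V\rtimes\langle s\rangle$ with $V=\langle v_1,v_2\rangle$, and $\Z_q=\langle c\rangle$. Let $\delta\in\Aut(V)$ interchange $v_1$ and $v_2$. The map $vs^ic^j\mapsto v^\delta s^ic^j$ is an isomorphism between the Cayley digraphs with connection sets $\{v_1,v_2c\}\cup Vs$ and $\{v_2,v_1c\}\cup Vs$. An automorphism carrying the first set to the second would interchange $v_1$ and $v_2$. It would then map $Vs$ to $Vs^{-1}$, which is impossible.
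\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Alt(4)$ is a DCI group~\cite{CL}. Let $R$ be a regular group of type (1), (2) or (3), and let $R'\cong R$ be regular on the same set. Replace $R'$ by a conjugate under $\langle R,R'\rangle$ for which $\langle R,R'\rangle$ is as small as possible. The pair is now reduced, and the $2$-closure has not grown. By Proposition~\ref{align} we may assume that we have an aligned triple. By Propositions~\ref{induct} and~\ref{except} and Lemma~\ref{good}(a), $R$ and $R'$ are conjugate in $G^{(2)}$. So $R$ is a CI$^{(2)}$ group by Lemma~\ref{babai}.

Conversely, let $R\not\cong\Alt(4)$ be a DCI group of cube-free order. By Theorem~\ref{list} and Lemma~\ref{A4}, it is standard. Suppose it has none of the types (1)--(3). Then there are primes $p$ and $q$ such that $p\mid m$, $q^2$ divides $|A|$ and $p\mid q^2-1$, and $|R|$ has a third odd prime divisor $r$. So one of the groups in Proposition~\ref{obstr} is a quotient of $R$, a contradiction.
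\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
Write the elements of $\Z_2^3\times\Z_{q_1q_2q_3}$ as $(y,z,w)$, where $y=(y_1,y_2)\in\Z_2^2$, $z\in\Z_2$, and $w=(w_1,w_2,w_3)$ with $w_i\in\Z_{q_i}$. Let $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(1,1)$, and let $\lambda_i$ be the nonzero linear functional on $\Z_2^2$ that vanishes at $v_i$. Let $S_0$ consist of the four elements $(0,0,(\pm1,\pm1,\pm1))$ with an even number of minus signs. Put
\begin{gather*}
S_i^{\pm}=\{(v_i,z,w):w_i=\pm(-1)^z\},\\
S=S_0\cup S_1^+\cup S_2^+\cup S_3^+,\qquad T=S_0\cup S_1^+\cup S_2^+\cup S_3^-.
\end{gather*}
As in the known constructions for elementary abelian groups (see~\cite{Somlai}), we add a polynomial to one coordinate. Here we also change signs, and consider the permutation
\[(y,z,w)\mapsto\bigl(y,\ z+y_1y_2,\ ((-1)^{\lambda_i(y)}w_i)_{i=1}^3\bigr).\]
If two vertices have the same first coordinate, their difference undergoes an even number of sign changes. If their first coordinates are $y$ and $y+v_i$, then their difference in $w_i$ is multiplied by $(-1)^{\lambda_i(y)}$. Their difference in $z$ increases by $\lambda_i(y)$ for $i=1,2$, and by $\lambda_3(y)+1$ for $i=3$. So this is an isomorphism between the Cayley digraphs of $S$ and $T$.

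Suppose a group automorphism maps $S$ to $T$. It multiplies each $w_i$ by a constant $b_i$. Counting the elements of $S$ and $T$ over each element of $\Z_2^3$ shows that it acts there as $(y,z)\mapsto(y,z+\mu(y))$, with $\mu$ linear. Then $b_i=(-1)^{\mu(v_i)}$ for $i=1,2$, and $b_3=-(-1)^{\mu(v_3)}$. So an odd number of the $b_i$ are $-1$, and $S_0$ is not preserved. This is a contradiction.

For $Q_8$, let $h_1,h_2,h_3$ generate its three subgroups of order $4$. Let $V=\langle a_1\rangle\times\langle a_2\rangle\times\langle a_3\rangle$ with $|a_i|=q_i$. Form $X=V\rtimes Q_8$, where $h_i$ centralises $a_i$ and inverts the other two generators. Let $\Sigma$ be the union of the classes of $h_1a_1$, $h_2a_2$, $h_3a_3$ and $a_1a_2a_3$. The class of $h_ia_i$ is $\{h_ia_i,h_i^{-1}a_i^{-1}\}\langle a_j:j\ne i\rangle$.

Suppose $\alpha$ and $\beta$ are as in Lemma~\ref{reverse}. These three classes have different sizes, so $\alpha$ preserves each $\langle h_i\rangle$. An automorphism of $Q_8$ with this property is inner, so we may assume that $\alpha$ is inversion. Then $\beta$ inverts every $a_i$. But $a_1a_2a_3$ is not conjugate to its inverse in $X$, a contradiction.

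The last statement of the theorem follows from Theorem~\ref{list}.
\end{proof}

We have not determined all DCI groups. By Theorems~\ref{list} and~\ref{main}, every undecided group either contains $\Z_p^3$ for some prime $p$, or is $Q_8\times A$ with $A$ abelian of odd order. In the latter case $|A|$ has at most two prime divisors, by Theorem~\ref{eight}. That theorem also shows that knowing the elementary abelian DCI groups would not by itself settle the abelian case.

\end{document}
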